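# A short self-contained proof of stability for the cube edge-isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keevash and Long proved that a set $A\subseteq\{0,1\}^n$ whose average boundary degree is within $K$ of the isoperimetric bound differs in at most $\varepsilon|A|$ points from a union of at most $2^{2^{C(K/\varepsilon)^2}}$ disjoint subcubes. Keller and Lifshitz independently obtained the sharp bound $2^{2^{O(K/\varepsilon)}}$. We prove the theorem from first principles, with the sharp bound and explicit constants. The proof uses only the chain rule for entropy, the Cauchy–Schwarz inequality, and an elementary estimate for the binary entropy function.

## 1. Introduction

All logarithms are to base 2. For nonempty $A\subseteq\{0,1\}^n$, let $\partial A$ be the set of edges of the cube with exactly one endpoint in $A$. The edge-isoperimetric inequality of Harper, Lindsey, Bernstein and Hart gives $|\partial A|\ge |A|\log(2^n/|A|)$, with equality for subcubes. We prove the following stability version.

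**Theorem 1.** *Let $K,\varepsilon>0$, and put $r=K/\varepsilon$ and $\ell=4r\,2^{8r}$. Suppose that a nonempty set $A\subseteq\{0,1\}^n$ satisfies*
$$|\partial A|\le |A|\big(\log(2^n/|A|)+K\big).$$
*Then there are pairwise disjoint subcubes $C_1,\dots,C_L$, with $0\le L\le 2^{\ell}$, such that*
$$|A\,\triangle\,(C_1\cup\dots\cup C_L)|\le\varepsilon|A|.$$

Since $4r\le 2^{4r}$, this gives
$$L\le 2^{2^{12K/\varepsilon}}.$$
It also gives $L\le 2^{2^{96(K/\varepsilon)^2}}$ for all $K,\varepsilon>0$, which is the main theorem of Keevash and Long [8]. Indeed, if $r\ge1/8$ then $12r\le96r^2$, and if $r<1/8$ then $\ell<1$, so $L\le1$.

### Previous results

For sets of density bounded away from zero, approximation by boundedly many subcubes follows from Friedgut's junta theorem [4]. Ellis [2] proved that for small $K$ the set $A$ is close to a single subcube. I know of two proofs of the general theorem.

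- **Keevash and Long [8]** obtain $L\le2^{2^{C(K/\varepsilon)^2}}$. They use Talagrand's influence inequality, Polyanskiy's hypercontractive inequality for spherical averages, Shearer's inequality, and the theorems of Ellis and Friedgut.
- **Keller and Lifshitz [9]** obtain a union of $2^{2^{O(K/\varepsilon)}}$ subcubes, and show that the dependence on $K$ is sharp up to the constant in the double exponent. Theirs is the simpler proof. It uses the Kahn–Kalai–Linial (KKL) theorem [7], a sequence of shifting operations that reduces sparse sets to dense ones, and Ellis's theorem together with a further lemma of his.

Both proofs find an influential coordinate, treating dense and sparse sets separately. Both then split along that coordinate and induct, treating balanced and unbalanced splits separately and redistributing the permitted error at each step.

### What is new

The order of the bound in Theorem 1 is due to Keller and Lifshitz. The contribution here is a simpler proof, which uses none of the theorems listed above, and no hypercontractive or logarithmic Sobolev inequality. We keep the plan of splitting along an influential coordinate, but replace both steps.

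1. **An entropy inequality (Lemma 3).** The squared norms of the martingale differences of $1_A$ define a probability vector. We bound its entropy by the *excess* of the boundary over the isoperimetric bound, rather than by the boundary itself. This produces an influential coordinate at every density at once.
2. **An entropy bound for the partition (Lemma 5).** We bound the entropy of the partition into subcubes instead of the number of its parts. All splits are then treated alike, and the approximation is made once, at the end.

To my knowledge, Lemmas 3 and 5 are new. The identity for the excess in Lemma 2 comes from the usual inductive proof of the isoperimetric inequality, and is also used in [2, 8, 9]. The use of martingale differences to find influential coordinates is due to Falik and Samorodnitsky [3] and Rossignol [10]. The comparison of conditional entropy with a Bhattacharyya coefficient, used in Lemma 3, is standard in information theory; see for example [1].

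## 2. Preliminaries

### Entropy

The entropy of a probability vector $q$ is $H(q)=\sum_i q_i\log(1/q_i)$, where zero entries contribute zero. For $u,v\ge0$ put
$$\varphi(u,v)=(u+v)\,H\Big(\frac u{u+v},\frac v{u+v}\Big),\qquad \varphi(0,0)=0.$$
By the chain rule, $\varphi(u,v)$ is the entropy gained when an atom of mass $u+v$ is split into atoms of masses $u$ and $v$. We need the standard estimates (see [11])
$$\frac{4uv}{u+v}\ \le\ \varphi(u,v)\ \le\ 2\sqrt{uv},\tag{1}$$
where $0/0$ is read as $0$.

For completeness, here is a proof. By homogeneity and symmetry, assume $v=1-u$ and $0<u\le1/2$. With $m=v-u$, Taylor expansion gives
$$1-\varphi(u,v)=\frac1{\ln 2}\sum_{k\ge1}\frac{m^{2k}}{2k(2k-1)}\le m^2=1-4uv,$$
which is the lower bound. The derivative of $\varphi(u,1-u)/\sqrt{u(1-u)}$ has the sign of $(1-u)\log(1-u)-u\log u$. This expression is concave on $[0,1/2]$ and vanishes at both ends, so it is nonnegative. The ratio is therefore largest at $u=1/2$, where it equals $2$.

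### Splitting along a coordinate

For nonempty $A\subseteq\{0,1\}^n$, define its *density*, *relative influences* and *excess* by
$$\mu(A)=\frac{|A|}{2^n},\qquad b_i(A)=\frac{|\{x\in A:\ x\oplus e_i\notin A\}|}{|A|},\qquad \kappa(A)=\sum_{i=1}^n b_i(A)-\log\frac1{\mu(A)}.$$
Here $x\oplus e_i$ is $x$ with its $i$th coordinate flipped. We omit the argument when it is $A$. The hypothesis of Theorem 1 says that $\kappa\le K$. We allow $n=0$, in which case $\mu=1$ and $\kappa=0$.

To *split $A$ along coordinate $j$*, let $A_0,A_1\subseteq\{0,1\}^{n-1}$ be its sections at $x_j=0$ and $x_j=1$, and put
$$p_a=\frac{|A_a|}{|A|},\qquad h=H(p_0,p_1),\qquad m=|p_0-p_1|,\qquad b=b_j=\frac{|A_0\triangle A_1|}{|A|}.$$
Note that $0\le m\le b\le1$. For a real function $F$ of nonempty sets, write
$$\overline F=p_0F(A_0)+p_1F(A_1),$$
where an empty section contributes zero. Let $\Delta=\kappa-\overline\kappa$ be the drop in excess.

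**Lemma 2.** *For every split, $\overline\mu=(1+m^2)\mu$ and*
$$\Delta=b+h-1\ \ge\ \max\{\,m-m^2,\ \ b-b^2,\ \ bh/2\,\}.$$

*Proof.* Since $\mu(A_a)=2p_a\mu$, we have
$$\overline\mu=2(p_0^2+p_1^2)\mu=(1+m^2)\mu,\qquad \overline{\log(1/\mu)}=\log(1/\mu)+h-1.$$
Together with $|\partial A|=|\partial A_0|+|\partial A_1|+b|A|$, the second identity gives $\Delta=b+h-1$.

By (1), $h\ge4p_0p_1=1-m^2$. Thus $\Delta\ge b-m^2$, and the first two lower bounds follow from $m\le b$. Also $h\ge1-b^2$, so
$$\Delta=h-(1-b)\ge h-\frac h{1+b}=\frac{bh}{1+b}\ge\frac{bh}2.\qquad\square$$

## 3. Finding an influential coordinate

For real functions on the cube, use the inner product $\langle f,g\rangle=\sum_x f(x)g(x)$ and its norm $\|\cdot\|$. For $0\le k\le n$, let $E_kf$ be the average of $f$ over coordinates $k+1,\dots,n$. Thus $E_k$ is the orthogonal projection onto the space of functions of the first $k$ coordinates. These spaces are nested, so
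$$D_0=E_0,\qquad D_i=E_i-E_{i-1}\quad(1\le i\le n)$$
are orthogonal projections onto mutually orthogonal subspaces, and they sum to the identity. Hence
$$q_i=\frac{\|D_i1_A\|^2}{|A|}\qquad(0\le i\le n)$$
defines a probability vector. Write $\Phi(A)=H(q_0,\dots,q_n)$ for its entropy.

We have
$$q_0=\mu,\qquad q_i\le b_i/2\quad(1\le i\le n).\tag{2}$$
The first statement holds because $D_01_A$ is the constant $\mu$. For the second, let $g(x)=\frac12\big(1_A(x)-1_A(x\oplus e_i)\big)$. This function is $\pm\frac12$ at $2b_i|A|$ points and zero elsewhere. Since $D_i1_A=E_ig$, we get $\|D_i1_A\|^2\le\|g\|^2=b_i|A|/2$.

By (2), if all the $b_i$ are small then the mass $1-\mu$ is spread over many small atoms, which contribute a lot of entropy. The next lemma shows that this forces a large excess.

**Lemma 3.** *Every nonempty $A\subseteq\{0,1\}^n$ satisfies*
$$\Phi(A)\le4\kappa(A)+2\big(1-\mu(A)\big).$$

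*Proof.* We induct on $n$. For $n=0$ both sides vanish. For $n\ge1$, split along the first coordinate. Using the projections $D_i$ of the $(n-1)$-dimensional cube, put
$$u_i=\frac{\|D_i1_{A_0}\|^2}{|A|},\qquad v_i=\frac{\|D_i1_{A_1}\|^2}{|A|}\qquad(0\le i\le n-1).$$
These $2n$ numbers form a probability vector, with $\sum u_i=p_0$ and $\sum v_i=p_1$. By the chain rule, its entropy is $h+\overline\Phi$.

Since $(E_{k+1}1_A)(a,y)=(E_k1_{A_a})(y)$ for $0\le k\le n-1$, we have
$$(u_0+v_0,\ u_1+v_1,\ \dots,\ u_{n-1}+v_{n-1})=(q_0+q_1,\ q_2,\ \dots,\ q_n).$$
The left side has entropy $h+\overline\Phi-\sum_i\varphi(u_i,v_i)$, and the right side has entropy $\Phi-\varphi(q_0,q_1)$. Therefore
$$\Phi-\overline\Phi=\varphi(q_0,q_1)+\Big(h-\sum_i\varphi(u_i,v_i)\Big).\tag{3}$$
We bound the two terms in turn.

By (2), $q_0=\mu$ and $q_0+q_1=u_0+v_0=\overline\mu$, so $q_1=m^2\mu$. By (1) and Lemma 2,
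$$\varphi(q_0,q_1)\le2\mu m=2\mu m^2+2\mu(m-m^2)\le2(\overline\mu-\mu)+2\Delta.\tag{4}$$

For the second term, orthogonality and Cauchy–Schwarz give
$$1-b=\frac{2|A_0\cap A_1|}{|A|}=\frac2{|A|}\sum_i\langle D_i1_{A_0},D_i1_{A_1}\rangle\le\sum_i2\sqrt{u_iv_i}.$$
Apply Cauchy–Schwarz again, using $\sum_i(u_i+v_i)=1$, and then apply (1):
$$(1-b)^2\le\sum_i\frac{4u_iv_i}{u_i+v_i}\le\sum_i\varphi(u_i,v_i).$$
By Lemma 2, it follows that
$$h-\sum_i\varphi(u_i,v_i)\le h-(1-b)^2=\Delta+(b-b^2)\le2\Delta.\tag{5}$$

Substituting (4) and (5) into (3) gives
$$\Phi-\overline\Phi\le4(\kappa-\overline\kappa)+2(\overline\mu-\mu).$$
The induction hypothesis gives $\overline\Phi\le4\overline\kappa+2(1-\overline\mu)$. Adding these two inequalities proves the lemma. $\square$

**Corollary 4.** *If $0<\mu<1$, then $\max_i b_i\ge2^{-1-4\kappa/(1-\mu)}$.*

*Proof.* Let $\beta=\max_i b_i$. By (2), the numbers $q_1,\dots,q_n$ are at most $\beta/2$ and sum to $1-\mu$. So $\beta>0$ and
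$$(1-\mu)\log(2/\beta)\le\Phi\le4\kappa+2(1-\mu).$$
Rearranging gives the claim. $\square$

## 4. Proof of the theorem

We now split repeatedly along influential coordinates. The drop in excess pays for the entropy of each split.

For a subcube $C$, define its *weight* and *density* with respect to $A$ by
$$w_C=\frac{|A\cap C|}{|A|},\qquad d_C=\frac{|A\cap C|}{|C|}.$$

**Lemma 5.** *Let $t>0$ and $\eta=2^{-4t-2}$. Every nonempty $A\subseteq\{0,1\}^n$ is covered by a family $\mathcal P$ of pairwise disjoint subcubes, each meeting $A$, such that*
$$\sum_{C\in\mathcal P}w_C\Big(\eta\log\frac1{w_C}+t(1-d_C)\Big)\le\kappa(A).\tag{6}$$

*Proof.* We induct on $n$. If $\kappa\ge t(1-\mu)$, let $\mathcal P$ consist of the whole cube. This covers the case $\mu=1$, where $\kappa=0$, and hence the case $n=0$.

Otherwise $\mu<1$ and $\kappa/(1-\mu)<t$. By Corollary 4, some coordinate $j$ has $b_j\ge2^{-1-4t}=2\eta$. Split along $j$. Lemma 2 gives $\Delta\ge\eta h$.

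Apply the induction hypothesis to each nonempty section $A_a$, and place the resulting subcubes in the half-cube $\{x_j=a\}$. Let $\mathcal P$ consist of all these subcubes. On passing from $A_a$ to $A$, their densities are unchanged and their weights are multiplied by $p_a$. So the left side of (6) is at most
$$\eta h+\overline\kappa\le\Delta+\overline\kappa=\kappa.\qquad\square$$

*Proof of Theorem 1.* Apply Lemma 5 with $t=2r$, so that $r/\eta=4r\,2^{8r}=\ell$. Dividing (6) by $r$ gives
$$\sum_{C\in\mathcal P}w_C\,s_C\le\frac Kr=\varepsilon,\qquad\text{where}\quad s_C=\frac1\ell\log\frac1{w_C}+2(1-d_C).$$
Both terms of $s_C$ are nonnegative.

Keep the cubes $C\in\mathcal P$ with $w_C\ge2^{-\ell}$ and $d_C\ge1/2$, and let $U$ be their union. The weights sum to $1$, so at most $2^\ell$ cubes are kept. Each $C\in\mathcal P$ contains at most $s_C|A\cap C|$ points of $A\triangle U$:

- If $C$ is kept, it contains $|C\setminus A|=\frac{1-d_C}{d_C}|A\cap C|\le2(1-d_C)|A\cap C|$ such points.
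- If $C$ is discarded, it contains $|A\cap C|$ such points, and one of the two terms of $s_C$ exceeds $1$.

Since $\mathcal P$ covers both $A$ and $U$, we conclude that
$$|A\triangle U|\le|A|\sum_{C\in\mathcal P}w_Cs_C\le\varepsilon|A|.\qquad\square$$

## 5. Remarks

1. **Why sparse sets need no separate treatment.** For a subcube of codimension $k\ge1$, the nonzero $q_i$ are $\frac12,\frac14,\dots,2^{-k}$ and one further $2^{-k}$. Thus $\Phi=2(1-2^{-k})$, and Lemma 3 holds with equality. Like the excess, $\Phi$ stays bounded on subcubes, although their average boundary degree $k$ does not.

2. **KKL is a by-product.** The usual influences of $1_A$ are $I_i=2\mu b_i$. With $I=\sum_iI_i$ we have $\kappa\le I/(2\mu)$, so Corollary 4 gives
$$\max_iI_i\ge\mu\,2^{-2I/(\mu(1-\mu))}.$$
For $\mu=1/2$, using $I\le n\max_iI_i$, this yields the KKL bound $\max_iI_i=\Omega((\log n)/n)$.

3. **Fourier interpretation.** Choose $S\subseteq\{1,\dots,n\}$ with probability proportional to $\widehat{1_A}(S)^2$. Then $q$ is the distribution of $\max S$, where $\max\emptyset=0$. Lemma 3 is therefore related to the Fourier entropy–influence conjecture of Friedgut and Kalai [5], which concerns the entropy of $S$ itself. Han [6] gives an elementary coordinate-by-coordinate bound for that larger entropy.
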